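\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumerate}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\abs}[1]{\left\vert #1 \right\vert}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\vv}{\mathrm{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{Tracy--Widom fluctuations of the conductance in the strongly disordered 2D Anderson model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conductance between two contacts at distance $N$ in the Anderson model on the square lattice, with a Gamma distributed potential. Somoza, Ortu\~no and Prior predicted that in a two-dimensional insulator its logarithm has Tracy--Widom GUE fluctuations of order $N^{1/3}$. We prove this when the disorder strength is at least an explicit power of $N$. The proof compares the full Green function, with backscattering and resonant sites included, to the partition function of the log-Gamma polymer. For large enough shape parameter we also find the exact power at which this forward scattering approximation breaks down: it is $N^{1/3}$ at zero energy and $N^{2/3}$ at every other fixed energy. The case of fixed disorder remains open.
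\end{abstract}

\section{Introduction}\label{sec:intro}

This paper concerns the relation between transport in the two-dimensional Anderson model and directed polymers. In an insulator, the conductance $g$ between two contacts at distance $N$ is exponentially small, and it varies over many orders of magnitude from sample to sample. Nguyen, Spivak and Shklovskii \cite{nss} proposed to compute it by keeping only the shortest paths in the expansion of the Green function. This is the \emph{forward scattering approximation}, and it leads to a directed polymer with signed weights \cite{mksw}. On the basis of this picture and of simulations, Somoza, Ortu\~no and Prior \cite{sop} predicted that for narrow leads
\begin{equation}\label{eq:sop}
\log g \approx -2N/\xi + cN^{1/3}\chi ,
\end{equation}
where $\xi$ is the localization length and $\chi$ has the GUE Tracy--Widom distribution. The numerical evidence is by now extensive \cite{pso,slo,lemarie}. An exact derivation was given in \cite{pso} for a model in which only forward scattering paths are retained from the start.

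We prove \eqref{eq:sop} for the Anderson model itself, with a Gamma distributed potential, provided that the disorder is at least a power of $N$ (Theorem \ref{th:main}). We know of no earlier proof of Tracy--Widom fluctuations for the conductance of the Anderson model at energies inside its spectrum. The closest rigorous work is that of Kotowski and Vir\'ag \cite{kv}. They obtained this law for the smallest positive eigenvalue of an operator on the hexagonal lattice, whose inverse is given exactly by partition functions of the log-Gamma polymer \cite{seppa}. We use the same identification of reciprocals of Gamma distributed matrix entries with polymer weights. In the Anderson model it describes only the leading term of an expansion, and our task is to control all the others. Recent preprints on universality in last- and first-passage percolation \cite{byz} concern different models and are not used here.

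Fix $\gamma>0$ and let $(V_u)_{u\in\Z^2}$ be independent with the Gamma density $x^{\gamma-1}e^{-x}/\Gamma(\gamma)$, $x>0$. For a finite set $\Lambda\subset\Z^2$ and a disorder strength $\lambda>0$, the Anderson operator is
\[
(H_\Lambda f)(u)=\lambda V_u f(u)-\sum_{v\in\Lambda,\ v\sim u}f(v).
\]
On the whole lattice its spectrum is almost surely $[-4,\infty)$. We fix a real energy $E$ and write $G=G_\Lambda=(H_\Lambda-E)^{-1}$, which exists almost surely. The contacts are
\[
a=(1,1),\qquad b=(m,n),\qquad\text{and we put } N=m+n.
\]
The sample $\Lambda$ is any deterministic finite set containing the rectangle $[1,m]\times[1,n]$.

To define the conductance, let $E=-2\cos\varphi$ with $0<\varphi<\pi$. Attach to each of $a$ and $b$ a half-line with sites $j=1,2,\dots$, zero potential and the same hopping. Consider the solution of the eigenvalue equation at energy $E$ which has the form $e^{-i\varphi j}+\tau' e^{i\varphi j}$ on the first lead and $\tau e^{i\varphi j}$ on the second. The Landauer conductance is $g=\abs{\tau}^2$.

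All limits are taken as $m,n\to\infty$ with $n/m\to p\in(0,\infty)$. Both $\lambda$ and $\Lambda$ may depend on $(m,n)$. Let $\psi_0$ be the digamma function and let $\psi_1,\psi_2$ be its first two derivatives. Let $\theta=\theta(m,n)\in(0,\gamma)$ be the unique solution of $m\psi_1(\theta)=n\psi_1(\gamma-\theta)$, and put
\[
\mu=-m\psi_0(\theta)-n\psi_0(\gamma-\theta),\qquad
\sigma=\Big(-\tfrac12 m\psi_2(\theta)-\tfrac12 n\psi_2(\gamma-\theta)\Big)^{1/3}.
\]
Then $\sigma$ is of order $N^{1/3}$ and $\theta$ converges to some $\theta_\ast\in(0,\gamma)$. We write $\rho_\ast=\min\{\theta_\ast,\gamma-\theta_\ast\}$. On the diagonal $m=n$ we have $\rho_\ast=\gamma/2$.

\begin{theorem}\label{th:main}
Let $\abs{E}<2$. Suppose that $\lambda\ge N^{\kappa}$ for some fixed
\[
\kappa>\max\Big\{\frac13,\ \frac{5}{6\rho_\ast}\Big\}.
\]
If $E\neq0$, suppose also that $\lambda/N^{2/3}\to\infty$. Then for every real $x$:
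\[
\Pp\left(\frac{\log g+2(N-1)\log\lambda-2\mu}{2\sigma}\le x\right)\to F_{\mathrm{GUE}}(x).
\]
With $G(a,b)^2$ in place of $g$, the same holds for every real $E$.
\end{theorem}

For example, take the exponential potential, $\gamma=1$, and $m=n$. Then $\sigma=(14\zeta(3)n)^{1/3}$ and the theorem applies when $\kappa>5/3$. If $E>0$ and $\lambda=N^\kappa$ with $5/3<\kappa<2$, the rectangle contains about $N^{2-\kappa}$ sites with $\lambda V_u<E$. Thus $H_\Lambda-E$ is indefinite, and the path amplitudes have both signs and may cancel.

Theorem \ref{th:main} covers distances up to a power of the disorder. It falls short of the full prediction, in which $\lambda$ is fixed, and which we do not prove:

\begin{conjecture}[\cite{sop}]\label{conj:fixed}
For fixed $\lambda$, the logarithm of the conductance has GUE Tracy--Widom fluctuations of order $N^{1/3}$, with appropriate centering and scaling constants.
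\end{conjecture}

Our second result determines when the forward scattering approximation is accurate on the scale of these fluctuations. Put $w_u=1/V_u$ and let
\[
Z=\sum_{\pi:\,a\to b}\ \prod_{u\in\pi}w_u
\]
be the log-Gamma partition function, where the sum is over up-right paths. Each such path has $N-1$ vertices, so the leading term of $G(a,b)$ for large $\lambda$ is $\lambda^{-(N-1)}Z$. The error of this approximation is
\[
\Delta=\log\abs{G(a,b)}-\log\big(\lambda^{-(N-1)}Z\big).
\]

\begin{theorem}\label{th:fsa}
Let $E$ be real and suppose that $\lambda\ge N^\kappa$ for some fixed $\kappa>5/(6\rho_\ast)$.
\begin{enumerate}[(i)]
\item If $\kappa>1/3$ and $EN^{2/3}/\lambda\to0$, then $N^{-1/3}\Delta\to0$ in probability.
\item If $\kappa>1/3$, $E\ne0$ and $\lambda=O(N^{2/3})$, then $\Pp(\sgn(E)\Delta\ge cN/\lambda)\to1$ for some $c>0$.
\item If $E=0$ and $\lambda=O(N^{1/3})$, then $\Pp(\Delta\ge cN/\lambda^2)\to1$ for some $c>0$.
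\end{enumerate}
\end{theorem}

In (ii) and (iii) the error is at least of order $N^{1/3}$. So when $\rho_\ast>5/2$, which on the diagonal means $\gamma>5$, the exponents $1/3$ and $2/3$ in Theorem \ref{th:main} cannot be lowered without changing the centering. We do not expect the exponent $5/(6\rho_\ast)$ to be optimal.

The proofs are organized as follows. In Section \ref{sec:det} we assume that the potential is nowhere small and write the Green function as a sum over walks. We bound this sum by any supersolution of the directed polymer recursion, at a price governed by the ratios of the supersolution across edges (Theorem \ref{th:walks}). In Section \ref{sec:res} we remove the sites with small potential, using the fact that determinants are affine in each diagonal entry. Theorem \ref{th:fsa} is proved in Section \ref{sec:compare} and Theorem \ref{th:main} in Section \ref{sec:fluct}. The argument needs a supersolution which is comparable to $Z$ at $b$ and has moderate ratios everywhere. It is constructed in Section \ref{sec:app} from two stationary polymers.

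\section{Green functions and polymers}\label{sec:det}

Nothing in this section is random, and $V$ is a fixed positive function. We begin by expressing the conductance through the Green function, which is a standard computation.

\begin{lemma}\label{lm:landauer}
Suppose that $H_\Lambda-E$ is invertible, and let $\mathbf G$ be the $2\times2$ submatrix of $G$ indexed by $a,b$. Then:
\[
g=\frac{4\sin^2\varphi\; G(a,b)^2}{\abs{\det(1-e^{i\varphi}\mathbf G)}^2}.
\]
\end{lemma}

\begin{proof}
The determinant is nonzero because $\mathbf G$ is real symmetric and $e^{i\varphi}$ is not real. Let $f$ be the scattering solution. The equation at the first site of each lead says that $f(a)=1+\tau'$ and $f(b)=\tau$. The values of $f$ at these two first sites are therefore $e^{i\varphi}f(a)-2i\sin\varphi$ and $e^{i\varphi}f(b)$. The equation in $\Lambda$ now shows that $y=(f(a),f(b))^T$ satisfies
\[
y=\mathbf G\big(e^{i\varphi}y-2i\sin\varphi\,(1,0)^T\big).
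\]
Solving this system gives $\tau=-2i\sin\varphi\,G(a,b)/\det(1-e^{i\varphi}\mathbf G)$.
\end{proof}

A \emph{walk} is a nearest neighbor sequence $\pi=(u_0,\dots,u_\ell)$ in $\Lambda$, with repetitions allowed. Steps by $e_1$ or $e_2$ are called forward and the other steps backward. Let $k(\pi)$ be the number of backward steps. A walk from $a$ to $b$ has $\ell+1=N-1+2k(\pi)$ vertices, counted with multiplicity.

\begin{definition}\label{def:Z}
For positive weights $\omega=(\omega_u)$ and $s\ge0$, put:
\[
\cZ(\omega,s)=\sum_{\pi:\,a\to b}s^{k(\pi)}\prod_{j=0}^{\ell}\omega_{u_j},\qquad Z(\omega)=\cZ(\omega,0).
\]
Let $\cA$ be the family of connected subsets of $\Z^2$ which contain $a$ and have $N-1$ sites. For a nonnegative function $Y$, extended by zero where it is undefined, put:
\[
\cM(Y)=\max_{S\in\cA}\sum_{u\in S}Y_u .
\]
\end{definition}

Thus $Z=Z(w)$.

\begin{lemma}\label{lm:range}
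The range of every walk $\pi$ from $a$ to $b$ contains a member of $\cA$. If $0\le Y\le y$, then $\sum_{j=0}^\ell Y_{u_j}\le\cM(Y)+2y\,k(\pi)$.
\end{lemma}

\begin{proof}
The walk visits at least $N-1$ distinct sites, and the first $N-1$ of them form a member of $\cA$. Apart from the first visits to these sites, the walk makes exactly $2k(\pi)$ visits.
\end{proof}

\begin{proposition}\label{prop:expansion}
Suppose that $\lambda V_u\ge22+2\abs{E}$ for all $u\in\Lambda$. Put $w_u=1/V_u$ and:
\[
\hat w_u=\frac{w_u}{1-Ew_u/\lambda},\qquad Y_u=\frac{2\abs{E}w_u}{\lambda}.
\]
Then $H_\Lambda-E$ is invertible, and:
\begin{gather}
\lambda^{N-1}G(a,b)=\cZ(\hat w,\lambda^{-2}),\qquad
\tfrac14Y_u\le\sgn(E)\log\frac{\hat w_u}{w_u}\le Y_u\le1,\label{eq:exact}\\
e^{-\cM(Y)}Z(w)\le\lambda^{N-1}G(a,b)\le e^{\cM(Y)}\cZ(w,e^2\lambda^{-2}).\label{eq:sandwich}
\end{gather}
\end{proposition}

\begin{proof}
The diagonal entries of $H_\Lambda-E$ are $\lambda/\hat w_u\ge22$. Hence the Neumann series converges, and $G(a,b)$ is the sum over walks of $\prod_j(\hat w_{u_j}/\lambda)$. This is the identity in \eqref{eq:exact}. The inequalities there follow from $x\le-\log(1-x)\le2x$ and $x/2\le\log(1+x)\le x$, applied to $x=Y_u/2\le1/2$. For the lower bound in \eqref{eq:sandwich} keep only the walks with no backward steps. For the upper bound use Lemma \ref{lm:range} with $y=1$.
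\end{proof}

It remains to bound $\cZ(w,s)$ from above. A single backward step allows a walk to use a long stretch of a neighboring row, so its effect is not a local correction to the weight of one directed path. We compare with a function instead.

\begin{theorem}\label{th:walks}
Let $s>0$ and suppose that $\sqrt s\,\omega_u\le1/8$ for all $u\in\Lambda$. Let $F$ be a positive function on $\Lambda$ and its neighbors such that:
\begin{equation}\label{eq:super}
\omega_u\big(F(u-e_1)+F(u-e_2)\big)\le F(u),\qquad u\in\Lambda.
\end{equation}
For $u\in\Lambda$ put $q_u=s\,\omega_u\big(F(u+e_1)+F(u+e_2)\big)/F(u)$ and $q'_u=\min\{q_u,1/8\}$. Then:
\[
\cZ(\omega,s)\le6\,\frac{\omega_aF(b)}{F(a)}\;e^{2\cM(q')}\prod_{u:\,q_u>1/8}16q_u .
\]
\end{theorem}

\begin{proof}
We allow a backward step ending at $u$ to have its own weight $s_u\in[0,s]$, and call the resulting sum over walks $\cZ'$. All such sums converge, since $\sqrt s\,\omega_u\le1/8$.

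We first examine how $\cZ'$ depends on one variable $s_u$. Cutting a walk at each backward step which ends at $u$ gives:
\[
\cZ'=A_0+\frac{s_uA_1}{1-s_uA_2}.
\]
Here $A_0,A_1,A_2\ge0$ do not depend on $s_u$, and $A_2$ is the total weight of walks from $u$ to $\{u+e_1,u+e_2\}$ with no such step. One of these walks with $\ell$ steps has $\ell+1$ vertices and $(\ell-1)/2$ backward steps. Therefore:
\[
s_uA_2\le\sum_{\ell\ge1}4^\ell\,8^{-\ell-1}=\frac18 .
\]
It follows that lowering $s_u$ from $s$ to $s/x$, with $x\ge1$, divides $\cZ'$ by at most $2x$. We do this with $x=8q_u$ at each site where $q_u>1/8$. We arrive at the weights $s_u=sq'_u/q_u$, and for these:
\begin{equation}\label{eq:cap}
\cZ(\omega,s)\le\cZ'\prod_{u:\,q_u>1/8}16q_u .
\end{equation}

Next, define transition probabilities out of $u\in\Lambda$ by:
\[
P(u,u-e_i)=\frac{\omega_uF(u-e_i)}{(1+2q'_u)F(u)},\qquad
P(u,u+e_i)=\frac{2s_u\omega_uF(u+e_i)}{(1+2q'_u)F(u)}.
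\]
By \eqref{eq:super} their sum is at most $1$. For a walk $\pi$ from $a$ to $b$ with $k$ backward steps, let $P(\pi)=\prod_{j=1}^\ell P(u_j,u_{j-1})$ be the probability of its reversal. The values of $F$ telescope, so the weight of $\pi$ in $\cZ'$ equals:
\[
\frac{\omega_aF(b)}{F(a)}\;2^{-k}P(\pi)\prod_{j=1}^\ell(1+2q'_{u_j}).
\]
By Lemma \ref{lm:range} the last product is at most $e^{2\cM(q')+k/2}$. Walks with the same $k$ have the same length, so their probabilities sum to at most $1$. Since $\sum_{k\ge0}(\sqrt e/2)^k<6$, the theorem follows from \eqref{eq:cap}.
\end{proof}

\section{Probabilistic results}\label{sec:prob}

From now on the potential is random and $\lambda\ge N^\kappa$ with $\kappa>5/(6\rho_\ast)$. Since $\rho_\ast\le\gamma/2$, we have:
\begin{equation}\label{eq:kg}
\kappa\gamma>5/3 .
\end{equation}
Constants $c,C>0$ may depend on the fixed parameters, but not on $N$, $\lambda$ or $\Lambda$. We write $o_P(N^{1/3})$ for a quantity which tends to zero in probability after division by $N^{1/3}$. An event holds with high probability (w.h.p.) if its probability tends to $1$. Let $B=[-2N,2N]^2\cap\Z^2$.

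We use the large disorder bound of Aizenman and Molchanov \cite{am}, in the form given in \cite[Chapter 6]{aw}. Fix $0<t<\min\{\gamma,1\}$, so that $\sup_{z}\E\abs{V_u-z}^{-t}<\infty$. Then for all large $\lambda$, all finite $\Lambda$ and all $u,v\in\Lambda$:
\begin{equation}\label{eq:fm}
\E\abs{G_\Lambda(u,v)}^t\le(C\lambda^{-t})^{\abs{u-v}_1+1}.
\end{equation}

We also need the following version of the bound on greedy lattice animals from \cite{cggk,martin}.

\begin{lemma}\label{lm:animals}
Let $(Y_u)_{u\in\Z^2}$ be identically distributed with values in $[0,1]$. Suppose that for some integer $r\ge1$ the variables in each coset of $r\Z^2$ are independent. Then:
\[
\E\cM(Y)\le Cr^2\left(1+N\int_0^1\sqrt{\Pp(Y_a>y)}\,dy\right).
\]
\end{lemma}

\begin{proof}
We split $Y$ over the $r^2$ cosets and use $\cM(Y)\le\int_0^1\cM(\mathbf 1_{Y>y})\,dy$. It is then enough to prove $\E\cM(Y)\le C(1+N\sqrt\varepsilon)$ for independent Bernoulli variables with means at most $\varepsilon\in(0,1]$.

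Tile the plane by squares of side $L=\lceil\varepsilon^{-1/2}\rceil$. A set in $\cA$ can be traversed in at most $2N$ steps, and any $L$ consecutive steps meet at most four squares. So it is covered by a connected family of $j=4\lceil 2N/L\rceil$ squares which contains the square of $a$. There are at most $C^j$ such families. For each of them the sum $\Sigma$ of the variables satisfies $\E e^{\Sigma}\le e^{(e-1)\varepsilon L^2j}\le C^j$. By Jensen's inequality the expected maximum of $\Sigma$ is at most $Cj$.
\end{proof}

\subsection{Resonant sites}\label{sec:res}

Put $\vartheta=(22+2\abs{E})/\lambda$, which is less than $1$ for large $N$. Call a site \emph{resonant} if $V_u<\vartheta$. Let $\widetilde V$ be obtained from $V$ by replacing its value at each resonant site with an independent uniform variable on $[1,2]$. Write $\widetilde w=1/\widetilde V$, and let $\widetilde G$ be the Green function with potential $\widetilde V$. Then $\widetilde w\le w$, and Proposition \ref{prop:expansion} applies to $\widetilde V$.

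To compare $G$ with $\widetilde G$ we must rule out cancellations. We use an elementary estimate, of the kind familiar for Mahler measures.

\begin{lemma}\label{lm:mahler}
Let $Q$ be a nonzero real polynomial of degree at most one in each of $d$ variables, and let $\|Q\|$ be the largest absolute value of its coefficients. Let $\xi_1,\dots,\xi_d$ be independent with values in $[0,2]$. Suppose that $K\geq 0$ and $\E\log\abs{\xi_i-z}\ge-K$ for all $i$ and all real $z$. Then:
\[
\E\,\big|\log\abs{Q(\xi)}-\log\|Q\|\big|\le(K+4)d .
\]
\end{lemma}

\begin{proof}
For real $x,y$ we have:
\[
\E\log\abs{x\xi_i+y}\ge\log\max\{\abs x,\abs y\}-K-\log4 .
\]
Indeed, if $\abs y>4\abs x$ then $\abs{x\xi_i+y}\ge\abs y/2$, and otherwise we factor out $x$. Now write $Q=\xi_dQ_1+Q_0$. One of $Q_0,Q_1$ has the same norm as $Q$, so induction gives $\E\log\abs{Q(\xi)}\ge\log\|Q\|-d(K+\log4)$. On the other hand, $\abs{Q(\xi)}\le3^d\|Q\|$ always. The expectation in the lemma is therefore at most $d(K+\log 4+2\log3)$.
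\end{proof}

\begin{proposition}\label{prop:res}
If $\Lambda\subseteq B$, then:
\[
\log\abs{G(a,b)}=\log\widetilde G(a,b)+o_P(N^{1/3}),\qquad
\log Z=\log Z(\widetilde w)+o_P(N^{1/3}).
\]
\end{proposition}

\begin{proof}
Let $\cR$ be the set of resonant sites in $\Lambda$, so that $\E\abs{\cR}\le CN^2\lambda^{-\gamma}$. Condition on $\cR$ and on the potential outside $\cR$. By Cramer's rule, $G(a,b)$ is the ratio of a cofactor and a determinant, and both are polynomials of degree at most one in each $V_u$, $u\in\cR$. They are nonzero polynomials, because $\widetilde G(a,b)$ is finite and positive.

Under the conditioning, the variables $V_u/\vartheta$, $u\in\cR$, are independent, with density at most $Cx^{\gamma-1}$ on $(0,1)$. Hence $\E\log\abs{V_u-z}\ge\log\vartheta-C$ for all real $z$. Lemma \ref{lm:mahler} thus applies to $(V_u)_{u\in\cR}$ with $K=C\log\lambda$. It also applies to $(\widetilde V_u)_{u\in\cR}$. Using it for both polynomials and both vectors, we get:
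\[
\E\,\big|\log\abs{G(a,b)}-\log\widetilde G(a,b)\big|\le CN^2\lambda^{-\gamma}\log\lambda .
\]
This is $o(N^{1/3})$ by \eqref{eq:kg}. For the second statement, note that:
\[
0\le\log Z-\log Z(\widetilde w)\le\sum_{u\in\cR}\log(2/V_u).
\]
The expectation of the right side is again at most $CN^2\lambda^{-\gamma}\log\lambda$.
\end{proof}

\subsection{Comparison with the directed partition function}\label{sec:compare}

The function to which we apply Theorem \ref{th:walks} is supplied by the next proposition, whose proof is given in Section \ref{sec:app}.

\begin{proposition}\label{prop:F}
Fix $0<\rho<\rho_\ast$. For large $N$, on an enlarged probability space, there are a positive function $F$ on $[-3N,3N]^2\cap\Z^2$ and nonnegative variables $(X_u)_{u\in\Z^2}$ with the following properties.
\begin{enumerate}[(1)]
\item For all $u\in B$ we have $w_u\big(F(u-e_1)+F(u-e_2)\big)\le F(u)$.
\item The random variables $w_aF(b)/(F(a)Z)$ form a tight family.
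\item W.h.p., for all $u\in B$ we have $w_u\big(F(u+e_1)+F(u+e_2)\big)\le X_uF(u)$.
\item The $X_u$ are identically distributed and $\E X_u^\rho\le C$. For some integer $r\le C\log^2N$, the variables in each coset of $r\Z^2$ are independent.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{prop:back}
If $\Lambda\subseteq B$ and $\kappa>1/3$, then:
\[
\log\cZ(\widetilde w,e^2\lambda^{-2})\le\log Z+o_P(N^{1/3}).
\]
\end{proposition}

\begin{proof}
Choose $\rho<\rho_\ast$ with $\kappa\rho>5/6$, and then $\eta$ with:
\[
\frac1{3\kappa}<\eta<\min\{1,\rho/2\}.
\]
Let $s=e^2\lambda^{-2}$. We have $\sqrt s\,\widetilde w_u\le e/22<1/8$. Since $\widetilde w\le w$, the function $F$ of Proposition \ref{prop:F} satisfies \eqref{eq:super} for $\omega=\widetilde w$, and w.h.p.\ $q_u\le sX_u$ on $\Lambda$. Also $\log(16q)\le Cq^\rho$ for $q>1/8$. So Theorem \ref{th:walks} gives, w.h.p.:
\[
\log\frac{\cZ(\widetilde w,s)}{Z}\le\log\frac{6w_aF(b)}{F(a)Z}+2\cM\big(\min\{sX,1\}\big)+C\sum_{u\in B}(sX_u)^\rho .
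\]
The first term is bounded above in probability. The last term has expectation at most $CN^2\lambda^{-2\rho}=o(N^{1/3})$. For the middle term, Markov's inequality gives:
\[
\sqrt{\Pp(sX_u>y)}\le\min\{1,C(s/y)^{\rho/2}\}\le C(s/y)^\eta .
\]
By Lemma \ref{lm:animals} its expectation is at most $C\log^4N\,(1+N\lambda^{-2\eta})$. This is $o(N^{1/3})$, because $2\eta\kappa>2/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:fsa}]
Assume first that $\Lambda\subseteq B$. By Proposition \ref{prop:res}, we may replace $G$ by $\widetilde G$, and use either $Z$ or $Z(\widetilde w)$, at the cost of $o_P(N^{1/3})$. Let $Y_u=2\abs{E}\widetilde w_u/\lambda$. These variables are i.i.d.\ with values in $[0,1]$.

(i) By \eqref{eq:sandwich} and Proposition \ref{prop:back}, it suffices to show that $\E\cM(Y)=o(N^{1/3})$. We have $\Pp(Y_u>y)\le C(\abs{E}/(\lambda y))^\gamma$. If $\gamma>2$, Lemma \ref{lm:animals} gives:
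\[
\E\cM(Y)\le C(1+N\abs{E}/\lambda)=o(N^{1/3}).
\]
If $\gamma\le2$, it gives $\E\cM(Y)\le C(1+N\lambda^{-\eta})$ for any fixed $0<\eta<\gamma/2$. By \eqref{eq:kg} we can choose $\eta$ with $\eta\kappa>2/3$.

For the other two parts, let $\mathcal E$ be the event that in every $S\in\cA$ at most a quarter of the sites have $\widetilde w_u<c_0$. If $c_0<1/2$, then $\Pp(\widetilde w_u<c_0)=\Pp(V_u>1/c_0)$, which tends to zero with $c_0$. Since $\abs{\cA}\le C^N$, a union bound shows that $\mathcal E$ holds w.h.p.\ when $c_0$ is a small enough constant.

(ii) On $\mathcal E$, Lemma \ref{lm:range} shows that every walk from $a$ to $b$ has $\sum_jY_{u_j}\ge cN/\lambda$. By \eqref{eq:exact}, after decreasing $c$:
\begin{align*}
\lambda^{N-1}\widetilde G(a,b)&\ge e^{cN/\lambda}Z(\widetilde w)&&\text{if }E>0,\\
\lambda^{N-1}\widetilde G(a,b)&\le e^{-cN/\lambda}\cZ(\widetilde w,\lambda^{-2})&&\text{if }E<0.
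\end{align*}
In the second case we apply Proposition \ref{prop:back}. As $N/\lambda\ge cN^{1/3}$, the errors $o_P(N^{1/3})$ are negligible.

(iii) Take an up-right path and any subset of its steps, and replace each chosen step $u\to v$ by $u\to v\to u\to v$. Different choices give different walks, and each replacement multiplies the weight by $\lambda^{-2}\widetilde w_u\widetilde w_v$. On $\mathcal E$, for large $N$, at least $N/3$ steps of each path have $\widetilde w\ge c_0$ at both ends. Thus:
\[
\lambda^{N-1}\widetilde G(a,b)\ge(1+c_0^2\lambda^{-2})^{N/3}Z(\widetilde w).
\]
The claim follows, since $N/\lambda^2\ge cN^{1/3}$.

Finally, let $\Lambda$ be arbitrary and put $\Lambda_0=\Lambda\cap B$. The resolvent identity gives:
\[
G_\Lambda(a,b)-G_{\Lambda_0}(a,b)=\sum_{u\in\Lambda_0,\ v\in\Lambda\setminus B,\ u\sim v}G_{\Lambda_0}(a,u)\,G_\Lambda(v,b).
\]
There are at most $CN$ terms, and in each of them $\abs{a-u}_1+1\ge2N$ and $\abs{v-b}_1+1\ge N$. By \eqref{eq:fm} and the Cauchy--Schwarz inequality, the moment of order $t/2$ of the left side is at most $CN(C\lambda^{-t})^{3N/2}$. Since $\lambda\to\infty$, w.h.p.\ the left side is at most $\lambda^{-2N}$ in absolute value.

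On the other hand, $Z\ge e^{-CN}$ w.h.p., by the law of large numbers along one path. Proposition \ref{prop:res} and \eqref{eq:sandwich}, together with $\cM(Y)\le N$, then give $\abs{G_{\Lambda_0}(a,b)}\ge\lambda^{-N}e^{-CN}$ w.h.p. Therefore $G_\Lambda(a,b)/G_{\Lambda_0}(a,b)\to1$ in probability, and all three statements pass from $\Lambda_0$ to $\Lambda$.
\end{proof}

\subsection{Fluctuations of the conductance}\label{sec:fluct}

We use the following theorem of Barraquand, Corwin and Dimitrov, which extends the results of \cite{bcr,kq} from the diagonal to all directions.

\begin{theorem}[{\cite[Theorem 1.2]{bcd}}]\label{th:bcd}
Fix $\gamma>0$. If $m,n\to\infty$ with $n/m$ bounded away from $0$ and $\infty$, then for every real $x$:
\[
\Pp\left(\frac{\log Z-\mu}{\sigma}\le x\right)\to F_{\mathrm{GUE}}(x).
\]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{th:main}]
Theorem \ref{th:fsa}(i) gives:
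\[
\log G(a,b)^2+2(N-1)\log\lambda=2\log Z+o_P(N^{1/3}).
\]
As $\sigma$ is of order $N^{1/3}$, the statement about the Green function follows from Theorem \ref{th:bcd}. By \eqref{eq:fm}, all entries of $\mathbf G$ tend to zero in probability. Lemma \ref{lm:landauer} then shows that $\log g-\log G(a,b)^2$ converges in probability to the constant $\log(4\sin^2\varphi)$, which proves the statement about the conductance.
\end{proof}

\section{Appendix: a supersolution with moderate ratios}\label{sec:app}

Here we prove Proposition \ref{prop:F}. The obvious candidate for $F$ is the partition function from $a$. It vanishes outside a quadrant, and its ratios are very large near the axes. A stationary polymer has moderate ratios everywhere, but its value at $b$ exceeds $Z$ by a factor whose logarithm is at least of order $N^{1/3}$. We combine two stationary polymers with parameters on either side of $\theta_\ast$. Their minimum penalizes paths which run along either axis, and it inherits the bounds on the ratios. Comparisons of this kind are standard for the log-Gamma polymer \cite{seppa,grsy}.

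Write $Z(u,v)$ for the sum of the weights $\prod w$ of up-right paths from $u$ to $v$, with both endpoints included. We call $\xi$ \emph{inverse Gamma$(x)$} if $1/\xi$ is Gamma with shape $x$. Such a variable has finite moments of all positive orders less than $x$, it decreases stochastically in $x$, and $\E\log\xi=-\psi_0(x)$.

For a positive function $F$, put $I_u=F(u)/F(u-e_1)$ and $J_u=F(u)/F(u-e_2)$. If
\begin{equation}\label{eq:rec}
F(u)=w_u\big(F(u-e_1)+F(u-e_2)\big)
\end{equation}
at a site $u$, then:
\begin{equation}\label{eq:IJ}
I_u=w_u\Big(1+\frac{I_{u-e_2}}{J_{u-e_1}}\Big),\qquad J_u=w_u\Big(1+\frac{J_{u-e_1}}{I_{u-e_2}}\Big).
\end{equation}
If \eqref{eq:rec} holds in a rectangle $[0,m']\times[0,n']$ away from its bottom and left sides, then there $F=F^{\hh}+F^{\vv}$, where:
\[
F^{\hh}(u)=\sum_{i\ge1}F(i,0)Z((i,1),u),\qquad F^{\vv}(u)=\sum_{j\ge1}F(0,j)Z((1,j),u).
\]

\begin{definition}
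Let $0<x<\gamma$. A solution of \eqref{eq:rec} in a rectangle is \emph{stationary with parameter $x$} if its ratios $I$ on the bottom side are inverse Gamma$(x)$, its ratios $J$ on the left side are inverse Gamma$(\gamma-x)$, and all these are independent of each other and of the weights at the remaining sites of the rectangle.
\end{definition}

Sepp\"al\"ainen's Burke property \cite[Theorem 3.3]{seppa} says that for such a solution the ratios along any down-right path are independent. They are inverse Gamma$(x)$ on horizontal edges and inverse Gamma$(\gamma-x)$ on vertical edges. In particular, the restriction to a subrectangle is again stationary with parameter $x$.

\begin{lemma}\label{lm:dominant}
For every $\varepsilon>0$ there are $c,C>0$ with the following property. Let $F$ be stationary with parameter $x$ in $[0,m']\times[0,n']$, and suppose that $x$ and $\theta'=\theta(m',n')$ lie in $[\varepsilon,\gamma-\varepsilon]$. If $x\ge\theta'+\varepsilon$, then:
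\[
\Pp\big(F(m',n')>2F^{\vv}(m',n')\big)\le Ce^{-c(m'+n')}.
\]
If $x\le\theta'-\varepsilon$, the same holds with $F^{\hh}$ in place of $F^{\vv}$.
\end{lemma}

\begin{proof}
By symmetry we only treat the first case. Normalize $F(0,0)=1$. Then $\log F(m',n')$ is the sum of $m'$ i.i.d.\ terms along the bottom side and $n'$ i.i.d.\ terms along the right side. Its mean is:
\[
\Phi(x)=-m'\psi_0(x)-n'\psi_0(\gamma-x).
\]
By Cram\'er's bound for each of the two sums, a deviation from the mean by a fixed multiple of $m'+n'$ has exponentially small probability. The function $\Phi$ has its minimum at $\theta'$, and $\Phi''\ge c(m'+n')$, so $\Phi(x)-\Phi(\theta')\ge c(m'+n')$.

The variable $F^{\hh}(m',n')$ does not involve the left side and is increasing in the ratios on the bottom side. As $x>\theta'$, it is stochastically dominated by the value at $(m',n')$ of the normalized stationary solution with parameter $\theta'$. So, outside an event of exponentially small probability, $F^{\hh}(m',n')\le F(m',n')/2$.
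\end{proof}

Write $u\preceq u'$ if $u$ lies weakly to the left of and weakly above $u'$. If $v_1\preceq v_2$ and $u_1\preceq u_2$, then every up-right path from $v_1$ to $u_2$ meets every up-right path from $v_2$ to $u_1$. Exchanging their parts after the first common vertex is a weight preserving injection, which gives the usual crossing inequality:
\begin{equation}\label{eq:cross}
Z(v_1,u_2)Z(v_2,u_1)\le Z(v_1,u_1)Z(v_2,u_2).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:F}]
Since $\rho<\rho_\ast$, we can fix parameters:
\[
\rho<\beta'<\beta<\theta_\ast<\alpha<\alpha'<\gamma-\rho .
\]

\emph{Construction, and property (1).} Let $F_\alpha,F_\beta$ be stationary solutions in $[-3N,3N]^2$ with parameters $\alpha,\beta$ and the same weights $w$, normalized to equal $1$ at the origin. Couple their boundary ratios so that $I^\alpha\le I^\beta$ on the bottom side and $J^\beta\le J^\alpha$ on the left side. By \eqref{eq:IJ} and induction, these inequalities hold on all edges.

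Let $D$ be the quadrant of points whose coordinates are both at least $1$. Put $F=\min\{F_\alpha,F_\beta\}$ outside $D$, and define $F$ in $D$ by \eqref{eq:rec}. Property (1) is an equality in $D$. If $u\notin D$, then $u-e_1,u-e_2\notin D$, and (1) holds because $F_\alpha$ and $F_\beta$ both satisfy \eqref{eq:rec}.

The ratios of $F$ satisfy:
\begin{equation}\label{eq:between}
I^\alpha\le I\le I^\beta,\qquad J^\beta\le J\le J^\alpha .
\end{equation}
Outside $D$ this holds because a ratio of two minima lies between the two individual ratios. It extends to $D$ by \eqref{eq:IJ} and induction. Note also that $F(i,0)=F_\alpha(i,0)$ and $F(0,j)=F_\beta(0,j)$ for $i,j\ge0$.

\emph{Property (2).} Decompose $F(b)=F^{\hh}(b)+F^{\vv}(b)$ in the rectangle $[0,m]\times[0,n]$. By the Burke property, $F(i,0)=U_1\cdots U_i$, where the $U_i$ are i.i.d.\ inverse Gamma$(\alpha)$. Since $w_a/F(a)\le1/U_1$, it suffices to prove that $F^{\hh}(b)/Z$ and $F^{\vv}(b)/Z$ are tight.

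Fix $x\in(\theta_\ast,\alpha)$. Apply the reflection $u\mapsto(m+1,n+1)-u$ to the weights, take a stationary solution with parameter $x$ in $[0,m]\times[0,n]$, and reflect it back. We obtain a function $\hat F=\hat F^{\hh}+\hat F^{\vv}$ with:
\[
\hat F^{\vv}(u)=\sum_{j=1}^nc_jZ(u,(m,j))
\]
for some $c_j>0$. The ratios $\hat U_i=\hat F(i,1)/\hat F(i+1,1)$ are i.i.d.\ inverse Gamma$(x)$. By Lemma \ref{lm:dominant}, w.h.p.\ $\hat F(a)\le2\hat F^{\vv}(a)$. Apply \eqref{eq:cross} with $a\preceq(i,1)$ and $b\preceq(m,j)$, multiply by $c_j$ and sum over $j$. This gives, w.h.p., for all $1\le i\le m$:
\[
\frac{Z((i,1),b)}{Z}\le\frac{\hat F^{\vv}(i,1)}{\hat F^{\vv}(a)}\le\frac{2\hat F(i,1)}{\hat F(a)}=\frac{2}{\hat U_1\cdots\hat U_{i-1}} .
\]
Hence, w.h.p.:
\[
\frac{F^{\hh}(b)}{Z}\le2\sum_{i=1}^m\frac{U_1\cdots U_i}{\hat U_1\cdots\hat U_{i-1}} .
\]
We have $\E\log U_i=-\psi_0(\alpha)<-\psi_0(x)=\E\log\hat U_i$. The strong law of large numbers, applied to each sequence separately, bounds the right side by a tight variable times a convergent geometric series. The argument for $F^{\vv}(b)$ is the same with the coordinates exchanged, using $\gamma-\beta>\gamma-\theta_\ast$.

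\emph{Properties (3) and (4).} We dominate $I^\beta$ by a function of nearby weights. Fix $\beta''\in(\beta',\beta)$ and put:
\[
m'=\lceil\psi_1(\gamma-\beta'')\log^2N\rceil,\qquad n'=\lceil\psi_1(\beta'')\log^2N\rceil .
\]
Then $\theta(m',n')$ and $\theta(m'-1,n')$ tend to $\beta''$. For each $v\in\Z^2$, consider the rectangle with corners $v-(m',n')$ and $v$. In it take a stationary solution $\bar F$ with parameter $\beta'$, using the weights $w$ and new boundary ratios, chosen independently for different $v$. Put $\bar I_v=\bar F(v)/\bar F(v-e_1)$.

Let $v\in B+e_1$, and decompose both $F_\beta$ and $\bar F$ in this rectangle. By Lemma \ref{lm:dominant}, except with probability $Ce^{-c\log^2N}$ we have:
\[
F_\beta(v)\le2F_\beta^{\vv}(v),\qquad\bar F(v-e_1)\le2\bar F^{\hh}(v-e_1).
\]
Every starting point in the sum defining $F_\beta^{\vv}$ precedes, in the order $\preceq$, every starting point in the sum defining $\bar F^{\hh}$. Also $v-e_1\preceq v$. So \eqref{eq:cross} gives the middle inequality in:
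\[
I^\beta_v\le\frac{2F_\beta^{\vv}(v)}{F_\beta^{\vv}(v-e_1)}\le\frac{2\bar F^{\hh}(v)}{\bar F^{\hh}(v-e_1)}\le4\bar I_v .
\]
By a union bound, w.h.p.\ this holds for all $v\in B+e_1$. Exchanging the coordinates, and using new independent boundary ratios, we similarly obtain variables $\bar J_v$ from local stationary solutions with parameter $\alpha'$, such that w.h.p.\ $J^\alpha_v\le4\bar J_v$ for all $v\in B+e_2$. Define:
\[
X_u=4w_u\big(\bar I_{u+e_1}+\bar J_{u+e_2}\big).
\]
Property (3) follows from \eqref{eq:between}.

The $X_u$ are identically distributed. Each is a function of the weights within distance $C\log^2N$ of $u$ and of its own boundary variables, which gives the required independence. It remains to bound the moment. Let $I,J$ now denote the ratios of the local solution which defines $\bar I_{u+e_1}$. By \eqref{eq:IJ} we have $J_u\ge w_u$, and therefore:
\[
w_u\bar I_{u+e_1}=w_uw_{u+e_1}\Big(1+\frac{I_{u+e_1-e_2}}{J_u}\Big)\le w_{u+e_1}\big(w_u+I_{u+e_1-e_2}\big).
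\]
The two factors on the right are independent, and $I_{u+e_1-e_2}$ is inverse Gamma$(\beta')$. Since $\rho<\beta'<\gamma$, their moments of order $\rho$ are finite and do not depend on $N$. The term $w_u\bar J_{u+e_2}$ is handled in the same way, using $\rho<\gamma-\alpha'$. Hence $\E X_u^\rho\le C$.
\end{proof}

\end{document}
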